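# A Fock space integral for rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Dunkl operators are commuting deformations of the partial derivatives, attached to a finite group $W\ne1$ of unitary transformations of $V=\mathbb C^n$ generated by reflections. Let $S$ be the set of reflections in $W$, which may have any order, and let $W$ act on functions by $(wf)(z)=f(w^{-1}z)$. For $s\in S$ choose a linear form $\alpha_s=\sum_i\alpha_{s,i}x_i$ of norm 1 vanishing on the mirror of $s$, and write $s\alpha_s=\lambda_s\alpha_s$. Fix a class function $c$ on $S$ with $c_{s^{-1}}=\bar c_s$. The operators ([Du], [DO]) are
$$y_i=\partial_i-\sum_s c_s\frac{\alpha_{s,i}}{\alpha_s}(1-s).$$
They determine a Hermitian form on $\mathbb C[x]$ by $\langle1,1\rangle=1$ and $\langle x_if,g\rangle=\langle f,y_ig\rangle$. For real $W$ one puts $k=-c$, and this *Dunkl form* is positive definite when $k\ge0$ [Du].

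For $c=0$ the form is Bargmann's integral $\pi^{-n}\int_V f\bar g\,e^{-|z|^2}dz$. For $k>0$ its completion is still a space of entire functions [BØ]. However, to our knowledge, the problem of expressing its norm as an integral over $V$ has been solved only in rank one ([Ch], [SS]), and hence for products of rank one groups.

Let $(\,,)$ be the Hermitian product of $V$, linear in the first variable, and let $V^\circ$ be the complement of the mirrors. For $z\in V^\circ$ the system
$$t\frac{d\kappa_w}{dt}=-t\,(z,wz)\,\kappa_w+\sum_s\lambda_sc_s\,\kappa_{s^{-1}w},\qquad\lim_{t\to\infty}e^{t|z|^2}\kappa_w=\delta_{w,1}\qquad(w\in W)\tag{1}$$
has exactly one solution (§3). Let $\kappa_w(z)$ be its value at $t=1$.

**1.1. Theorem.** *The matrix $(\kappa_{uv^{-1}}(z))_{u,v\in W}$ is positive definite. Whenever the Dunkl form is positive definite, there is a constant $\gamma>0$ such that*
$$\langle f,g\rangle=\gamma\int_V\sum_{u,v\in W}\kappa_{uv^{-1}}(z)\,f(u^{-1}z)\,\overline{g(v^{-1}z)}\ \prod_s|\alpha_s(z)|^{-2\operatorname{Re}c_s}\,dz .$$
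*The completion of $\mathbb C[x]$ then consists of all entire functions $f$ for which this integral, with $g=f$, is finite.*

In general a scalar weight is impossible. If the form were $\int f\bar g\,d\mu$ with $\mu\ge0$, we would have $\|y_if\|\le\|x_if\|$. But for real $W$ and skew-invariant $f$ one has $\sum_i(\|x_if\|^2-\|y_if\|^2)=(n-2\sum_sk_s)\|f\|^2$.

For $W=S_n$ and $k=1/\alpha$, the theorem makes the nonsymmetric Jack polynomials $F_\eta$ orthogonal on $\mathbb C^n$. By [BF] their squared norms are $\alpha^{-|\eta|}d_\eta d'_\eta e_\eta$, in the notation of [Sa].

The same weight serves for other modules over the rational Cherednik algebra $H$, generated by $W$ and the $x_i,y_i$. Each irreducible representation $\tau$ of $W$ gives a graded standard module $M(\tau)$, with irreducible quotient $L(\tau)$. A Hermitian form on a module is *contravariant* if it is $W$-invariant and $y_i$ is adjoint to $x_i$. The module is *unitary* if it has a positive definite contravariant form. The problem of deciding which $L(\tau)$ are unitary goes back to Cherednik and Etingof–Stoica [ES]. It has been solved for symmetric and dihedral groups [ES] and for $G(r,1,n)$ [Gr].

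A quotient $L$ of $M(\tau)$ gives a representation $KZ(L)$ of the braid group of $W$ [GGOR], which we call unitary if it has an invariant scalar product. For each *flat* $F$, that is, each intersection of mirrors, $L$ also has a restriction $\operatorname{Res}_FL$ to the Cherednik algebra of the pointwise stabilizer $W_F$ acting on $F^\perp$ [BE]. Given $F$, we always choose orthonormal coordinates in which $F=\{x_1=\dots=x_r=0\}$.

For real $W$, Shelley-Abrahamson [SA] proved that $KZ$ preserves unitarity and, asymptotically, signatures. His proof integrates over $\mathbb R^n$ and leaves the case of complex groups open. The next two results hold for every $W$.

**1.2. Theorem.** *If $L$ is unitary, then so are $KZ(L)$ and all the $\operatorname{Res}_FL$.*

**1.3. Theorem.** *If $KZ(L(\tau))\ne0$, it has a nondegenerate invariant Hermitian form, unique up to a real factor. Let $(m_+,m_-)$ be its signature. For a suitable sign of the form, the proportions of positive and negative squares of the contravariant form on $L(\tau)_d$ tend to $m_\pm/(m_++m_-)$ as $d\to\infty$.*

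Our main result on unitarity is a converse to Theorem 1.2, which appears to be new for real groups as well. It applies to every $M(\tau)$, and to every $L(\tau)$ with $KZ(L(\tau))\ne0$.

**1.4. Theorem.** *Let $L\neq0$ be a quotient of $M(\tau)$ which is torsion free over $\mathbb C[x]$. Then $L$ is unitary if and only if*

1) *$KZ(L)$ is unitary, and*
2) *for every flat $F\ne V$, all eigenvalues of $N_F=y_1x_1+\dots+y_rx_r$ on $\operatorname{Res}_FL$ are positive.*

*In that case the contravariant form is a multiple of the absolutely convergent integral $\int_VK(f,g)\,dz$, with $K$ as in (8) below.*

**1.5. Corollary.** *The Dunkl form is positive definite if and only if, for all flats $F\ne V$ and all $j\ge0$, the operator $j+r+\sum_{s\in W_F}c_s(\lambda_ss-1)$ is positive definite on homogeneous polynomials of degree $j$ on $F^\perp$.*

Only $j\le2\sum_s|c_s|$ need be tested. For modules with $KZ(L(\tau))=0$ we obtain only the necessary conditions of Theorem 1.2.

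The method resembles that of Sahi [Sa], who handles a scalar product through a kernel in two sets of variables, and replaces adjointness by an identity that moves Dunkl-type operators from one set to the other. We use kernel identities twice. In §3 we take the identities satisfied by the Dunkl kernel, which is the exponential counterpart of Sahi's kernel [BF], and evaluate their *decaying* solution at $(z,\bar z)$. This gives the weight, and its positivity follows from Schur's product theorem. In §4 we apply such identities to the reproducing kernel of a unitary module, far from the origin. Theorem 1.3 is proved in §5. In §6 we show that the eigenvalues of the $N_F$ govern the singularities of the weight, which gives the remaining results.

Radial systems like (1) were used to study the Dunkl kernel in [RJ] and [La]. Computing signatures semiclassically from a weight is the strategy of [SA]. Proving unitarity by square integrability over $\mathbb R^n$ is an idea of Cherednik (see [ES], [FS]). We also credit, from memory, physics work of Xiao, Chen, Liu and Ryu, which identifies eigenvalue densities of non-Hermitian Gaussian matrices with Calogero scattering states. Our choice of solution is in the same spirit, but no result of that work is used.

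## 2. Preliminaries

We collect the known facts that will be needed. Put $a=\sum_s|c_s|$. Let $\delta$ be a homogeneous $W$-invariant product of positive powers of the $\alpha_s$, so that $V^\circ=\{\delta\ne0\}$. The letters $A,M,M'$ denote constants which may change from line to line.

In $H$ the $x_i$ commute, the $y_i$ commute, and $W$ conjugates them as it does coordinates and partial derivatives. The remaining relation is
$$[y_i,x_j]=\delta_{ij}-\sum_sc_s(1-\lambda_s)\alpha_{s,i}\bar\alpha_{s,j}\,s .$$
The standard module is $M(\tau)=\mathbb C[x]\otimes\tau$, with $y_i\tau=0$. Up to a factor it has a unique contravariant form, whose radical is its maximal proper submodule [ES].

From now on $L=\bigoplus L_d$ is a nonzero quotient of $M(\tau)$. If $c_\tau$ is the real scalar by which $\sum c_ss$ acts on $\tau$, then
$$\sum_ix_iy_i=d-c_\tau+\sum_sc_ss\quad\text{on }L_d.\tag{2}$$
On $L^\circ=L[\delta^{-1}]$ put $\nabla_i=y_i-\sum_sc_s\alpha_{s,i}\alpha_s^{-1}s$.

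**2.1. Proposition** ([DO], [GGOR]).

1) *For any class function $c$, the form $\sum_sc_s\,d\log\alpha_s\cdot s$ has exterior square zero. The $\nabla_i$ make $L^\circ$ a $W$-equivariant flat vector bundle on $V^\circ$, whose monodromy is $KZ(L)$.*
2) *$KZ$ is exact on category $\mathcal O$, and the $M(\tau)$ form a basis of its Grothendieck group.*
3) *If $KZ(L(\tau))\ne0$, then it is irreducible and $L(\tau)$ is torsion free.*

The usual normalization of $KZ$ differs from ours by a unitary character, which does not affect our statements.

Invariant Hermitian forms on $KZ(L)$ correspond to *flat forms* on $L^\circ$. These are Hermitian forms $B_z$ on the fibers such that $B_{wz}(wf,wg)=B_z(f,g)$ and $\partial_iB(f,g)=B(\nabla_if,g)$ for $f,g\in L^\circ$. By (2),
$$B_{\mu z}(f,g)=\mu^d\bar\mu^{d'}|\mu|^{-2c_\tau}B_z(f,g)\qquad(f\in L_d,\ g\in L_{d'},\ \mu\in\mathbb C^\times).\tag{3}$$

For a flat $F$, let $F^\circ$ be the set of points whose stabilizer is exactly $W_F$, and let $\mathfrak n$ be the ideal $(x_1,\dots,x_r)$.

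**2.2. Proposition** ([BE], §3). *Let $b\in F^\circ$. The formula*
$$y_i^Ff=y_if-\sum_{s\notin W_F}c_s\alpha_{s,i}\alpha_s^{-1}sf\qquad(f\in L)$$
*defines continuous operators on the completion $\hat L_b$. Together with the $x_i$ and $W_F$, they satisfy the relations of the Cherednik algebra of $(W_F,V)$. As a module over this algebra,*
$$\hat L_b\cong\hat R[[x_{r+1}-b_{r+1},\dots,x_n-b_n]].$$
*Here $R=\operatorname{Res}_FL$ lies in category $\mathcal O$, $\hat R$ is its completion at $0$, and $y_i^F=\partial_i$ for $i>r$.*

Finally, let $X\to V$ be obtained by blowing up the proper transforms of the flats $F\ne V$ in order of increasing dimension [DP]. This map is proper, and $X\setminus V^\circ$ is a normal crossing divisor with one component $D_F$ for each $F$. Near a general point of $D_F$ it is the ordinary blow-up of $F$, so its Jacobian vanishes to order $r-1$ along $D_F$.

Call a function on $V^\circ$ *tame* if near each point of $X$, in coordinates in which the divisor is $\zeta_1\cdots\zeta_l=0$, it is a finite sum of terms
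$$\varphi(\zeta,\bar\zeta)\prod_{j\le l}\zeta_j^{\mu_j}\,\bar\zeta_j^{\,\mu'_j}\,(\log|\zeta_j|^2)^{k_j},\qquad\mu_j-\mu_j'\in\mathbb Z,\tag{4}$$
with $\varphi$ a convergent power series.

**2.3. Proposition.** *Consider a flat system $d\psi=\omega\psi$ in which the entries of $\omega$ are linear combinations of the $d\log\alpha_s$, the $d\log\bar\alpha_s$, and forms polynomial in $z,\bar z$. Its single-valued solutions on $V^\circ$ are tame.*

This is the local structure theorem for flat logarithmic connections [De], applied with $\zeta$ and $\bar\zeta$ as independent variables. Single-valuedness forces $\mu_j-\mu'_j\in\mathbb Z$ and the stated form of the logarithms.

A flat form, pulled back to $M(\tau)$, solves such a system. Hence every $B(f,g)$ is tame.

## 3. The weight

Put $c'_s=\lambda_sc_s$ and $C=\sum c'_ss$. Then $C$ is a central self-adjoint element of $\mathbb CW$, of norm at most $a$. Let $\Lambda=\Lambda(z)$ be the diagonal operator on $\mathbb CW$ with entries $\Lambda_w=(z,wz)$. For $\kappa=\sum\kappa_ww$, the equation in (1) reads $\kappa'=-\Lambda\kappa+C\kappa/t$.

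Put $\rho(z)=\frac12\min_{w\ne1}|z-wz|^2$. By Steinberg's theorem the fixed space of any $w\ne1$ lies in a mirror. So $\rho(z)$ is at least a positive constant times $\min_s|\alpha_s(z)|^2$.

**3.1. Lemma.** *Problem (1) has a unique solution. The function $U=e^{t|z|^2}\kappa$ satisfies $|U-1|\le A/\rho t$ for $\rho t\ge A$, with $A$ independent of $z$. Every solution of the differential equation with $U=O(e^{\rho t/2})$ is a multiple of this one.*

*Proof:* Put $\nu_w=|z|^2-\Lambda_w$, so that $\nu_1=0$ and $\operatorname{Re}\nu_w\ge\rho$ for $w\ne1$. Consider the equations
$$U_1(t)=1-\int_t^\infty(CU)_1\frac{d\sigma}\sigma,\qquad U_w(t)=-\int_t^\infty e^{-\nu_w(\sigma-t)}(CU)_w\frac{d\sigma}\sigma\quad(w\ne1).$$
On the range $\rho t\ge A$, use the norm $\sup_t\max(|U_1|,(\rho t)^{1/2}\max_{w\ne1}|U_w|)$. Since $(CU)_1$ does not involve $U_1$, the integral operator has norm at most $2aA^{-1/2}$. For large $A$ there is therefore a solution. The second equation gives $U_w=O(1/\rho t)$, and the first then gives $U_1=1+O(1/\rho t)$.

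Now suppose that a nonzero solution has $U_1(t_1)=0$ for some $t_1>8a/\rho$. Then $D=\sum_{w\ne1}|U_w|^2-|U_1|^2$ is positive at $t_1$. While it stays positive, $D'\ge(2\rho-4a/t)D\ge\frac32\rho D$. Thus $U$ is not $O(e^{\rho t/2})$. It follows that the solutions with this bound form a space of dimension one. ∎

By uniqueness, the value of the solution at $t$ is $\kappa(\sqrt t\,z)$, and
$$\kappa(wz)=w\kappa(z)w^{-1},\qquad\kappa(e^{i\vartheta}z)=\kappa(z),\qquad\kappa(z)^*=\kappa(z).$$
We order the self-adjoint elements of $\mathbb CW$ by their matrices $(\kappa_{uv^{-1}})$ in the regular representation.

**3.2. Lemma.** *We have $\kappa(z)>0$, and*
$$\kappa(\sqrt t\,z)\le t^a\kappa(z)\quad(t\ge1),\qquad|\kappa_w(z)|\le Ae^{-|z|^2}(1+\rho(z)^{-a}).\tag{5}$$

*Proof:* The operator $\Lambda$ multiplies the matrix $(\kappa_{uv^{-1}})$ entrywise by the Gram matrix $((u^{-1}z,v^{-1}z))$. By Schur's product theorem it preserves positive semidefiniteness. So does multiplication by the positive central elements $t^{\pm C}$.

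The function $Y(t)=t^{-C}\kappa(\sqrt t\,z)$ satisfies
$$Y(t)=Y(T)+\int_t^T\sigma^{-C}\Lambda\big(\sigma^CY(\sigma)\big)\,d\sigma .$$
For large $T$ we have $Y(T)>0$ by Lemma 3.1. Iterating the equation gives $Y(t)\ge Y(T)>0$ for $t\le T$, and shows that $Y$ is decreasing. This proves the first two claims.

Positivity gives $|U_w|\le U_1$, and hence $|U_1'|\le aU_1/t$. Integrating this downward from $\rho t=A$ gives the last bound. ∎

Although defined one ray at a time, $\kappa$ satisfies kernel identities in all directions.

**3.3. Lemma.** *On $V^\circ$ we have*
$$d\kappa=-(d\Lambda)\kappa+\omega\kappa,\qquad\omega\kappa:=\sum_sc'_s\big(d\log\alpha_s\cdot s\kappa+d\log\bar\alpha_s\cdot\kappa s\big).\tag{6}$$

*Proof:* We first check that (6) is flat. Its coefficients are closed. We have $\omega\wedge\omega=0$ by Proposition 2.1, since left and right multiplications commute.

If $w=sw'=w's'$, then $\Lambda_w-\Lambda_{w'}=(s^{-1}z-z,w'z)$ is a nonzero constant times $\alpha_s\bar\alpha_{s'}$. So the $(w,w')$ entry of $\omega$ is $c'_s\,d\log(\Lambda_w-\Lambda_{w'})$, and all other entries vanish. Therefore $d\Lambda\wedge\omega+\omega\wedge d\Lambda=0$, which proves flatness.

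On a ray $\sqrt t\,z$ the system reduces to the equation in (1). Fix a unit vector $z_0\in V^\circ$. On a narrow cone around its ray, let $\tilde\kappa$ be the solution of (6) which equals $\kappa$ on that ray, and put $\tilde U=e^{|z|^2}\tilde\kappa$.

Gronwall's inequality, along arcs of angle at most $\varepsilon$ in the sphere of radius $\sqrt t$, gives $\tilde U=O(e^{A\varepsilon t})$. For small $\varepsilon$, Lemma 3.1 shows that $\tilde\kappa=\beta(z)\kappa$ on the ray of each nearby unit vector $z$. Comparing at one large $t$, we see that $\beta$ is bounded.

Hence $\tilde U_w=O(1/t)$ for $w\ne1$, and so $d\tilde U_1=(\omega\tilde U)_1=O(1/t)$ along the same arcs. Letting $t\to\infty$ gives $\beta=1$. ∎

In particular $\kappa$ is tame. Given a flat form $B$, define for $f,g\in L^\circ$
$$K^0(f,g)=\sum_w\kappa_w\,B(wf,g).$$
By equivariance,
$$K^0(f,g)(v^{-1}z)=\sum_u\kappa_{uv^{-1}}(z)B_z(uf,vg).\tag{7}$$
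So the average of $K^0$ over $W$ is
$$K(f,g)=\frac1{|W|}\sum_{u,v}\kappa_{uv^{-1}}B(uf,vg).\tag{8}$$
This form is Hermitian, and $K(wf,wg)=K(f,g)$. If $B>0$, then $K(f,f)\ge0$, and it vanishes identically only for $f=0$.

From (3), (5) and the tameness of $B$ we obtain
$$|K^0(f,g)|\le A\,|\delta|^{-M}e^{-|z|^2/2}\qquad(f,g\in L).\tag{9}$$
Here $M$ is independent of $f$ and $g$, since $L$ is finitely generated over $\mathbb C[x]$. By (6), the first derivatives satisfy a bound of the same kind.

**3.4. Lemma.** *Put $h_s=K^0(f,\,c_s\alpha_{s,i}\alpha_s^{-1}sg)$. Then*
$$K^0(f,y_ig)-K^0(x_if,g)=\bar\partial_iK^0(f,g)+\sum_s\big(h_s(z)-h_s(sz)\big).$$

*Proof:* We have $\bar\partial_i\Lambda_w=w(x_i)$ and $\bar\partial_iB(f,g)=B(f,\nabla_ig)$. So (6) gives
$$\bar\partial_iK^0(f,g)=-K^0(x_if,g)+K^0(f,\nabla_ig)+\sum_sc'_s\frac{\bar\alpha_{s,i}}{\bar\alpha_s}\sum_w\kappa_{ws^{-1}}B(wf,g).$$
By (7) with $v=s^{-1}$,
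$$h_s(sz)=\overline{c'_s}\,\frac{\bar\alpha_{s,i}}{\bar\alpha_s}\sum_w\kappa_{ws}B(wf,g).$$
This is the term of the last sum indexed by $s^{-1}$. Finally, $K^0(f,\nabla_ig)=K^0(f,y_ig)-\sum_sh_s$. ∎

## 4. The reproducing kernel

In this section $L$ is unitary. For $F=0$ we have $\operatorname{Res}_FL=L$, so we fix a flat $F\ne0$, allowing $F=V$.

By Proposition 2.2, $L/\mathfrak n^jL$ restricts to a vector bundle on $F^\circ$. Its fiber is $R/\mathfrak n^jR$, and the $y_i^F$ with $i>r$ give it a flat connection.

Every antilinear functional on $L$ has the form $\langle\xi,\cdot\rangle$ for a formal sum $\xi=\sum\xi_d$ with $\xi_d\in L_d$. Let $E_j(z)$ consist of those $\xi$ whose functional factors through the fiber at $z$. This space is finite dimensional and stable under all $y_i$. On it $y_i-\bar z_i$ is nilpotent, and is zero for $i>r$. The transpose of $y_i^F$ is
$$x_i^F=x_i-\sum_{s\notin W_F}\bar c_s\bar\alpha_{s,i}\,s^{-1}(\alpha_s^*)^{-1},\qquad\alpha_s^*=\sum_l\bar\alpha_{s,l}\,y_l .$$

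The operators $x_i^F,y_i$ with $i\le r$, together with $W_F$, make $E(z)=\bigcup_jE_j(z)$ the contravariant dual of $R$. They commute with parallel transport. The flat local sections $\xi(z)$ are antiholomorphic and satisfy
$$y_i\xi=\bar z_i\xi,\qquad\bar\partial_i\xi=x_i^F\xi\qquad(i>r).\tag{10}$$
For $F=V$ these are the identities of the reproducing kernel of $L$.

**4.1. Lemma.** *A flat section satisfies $\|\xi_d\|^2\le A^{d+1}/d!$, locally uniformly in $z$.*

*Proof:* Take a flat frame $\xi^1,\xi^2,\dots$ of $E_j$, and put $q_d=\sum_l\|\xi^l_d\|^2$. The matrices of the $y_i$ in this frame are locally bounded. So (2) gives
$$(d-2a)q_d\le\sum_{i,l}\|y_i\xi^l_d\|^2\le Aq_{d-1}.\qquad∎$$

By (2), the $x_i$ and $y_i$ have norm $O(\sqrt d)$ on $L_d$. Hence all the scalar products below converge, and may be differentiated term by term.

**4.2. Lemma.** *Let $z=tb$, with $b$ in a compact subset of $F^\circ$ and $t\to\infty$. For all $i$ and all $\xi,\xi'\in E_j(z)$,*
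$$\langle x_i^F\xi,\xi'\rangle=\langle\xi,y_i\xi'\rangle+O(t^{-2})\,\|\xi\|\,\|\xi'\| .$$

*Proof:* The commutator $[y_i,x_i]$ lies in $\mathbb CW$, so it has norm at most $A$. Thus
$$\|(x_i-z_i)\xi\|^2\le\|(y_i-\bar z_i)\xi\|^2+A\|\xi\|^2.\tag{11}$$
Let $Y$ be the restriction of $y_i-\bar z_i$ to $E_j(z)$. Its adjoint is a compression of $x_i-z_i$, so $\|Y^*\xi\|^2\le\|Y\xi\|^2+A\|\xi\|^2$.

Choose an orthonormal basis in which $Y$ is strictly upper triangular. Summing the last inequality over the first $m$ basis vectors gives $\sum_{k\le m<l}|Y_{kl}|^2\le Am$. So $Y$ is bounded independently of $z$. By (11), so is $x_i-z_i$ on $E_j(z)$.

For $w\notin W_F$ we have
$$(wz-z)_i\,\langle w\xi,\xi'\rangle=\langle w\xi,(y_i-\bar z_i)\xi'\rangle-\langle(x_i-(wz)_i)w\xi,\xi'\rangle .$$
The right side is $O(1)\|\xi\|\|\xi'\|$, and $|wz-z|$ is of order $t$. Hence $\langle w\xi,\xi'\rangle=O(t^{-1})\|\xi\|\|\xi'\|$.

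For $s\notin W_F$, the operator $\alpha_s^*$ on $E_j(z)$ equals $t\,\overline{\alpha_s(b)}$ plus a bounded operator. So its inverse is $O(t^{-1})$. Inserting both estimates into the definition of $x_i^F$ proves the lemma. ∎

*Proof (of Theorem 1.2):* For flat sections put $\Omega_z(\xi,\xi')=e^{-|z|^2}\langle\xi(z),\xi'(z)\rangle$. If $\xi\ne0$, then by (10) and Lemma 4.2 the gradient of $\log\Omega_z(\xi,\xi)$ at $z=tb$ is $O(t^{-2})$.

Therefore $\Omega_{tb}(\xi,\xi)$ has a finite positive limit as $t\to\infty$. The limit is locally independent of $b$, because nearby rays are joined by paths of length $O(t)$. By polarization we obtain a positive definite form $\Omega_\infty$ on $E$, invariant under parallel transport and under $W_F$.

Letting $t\to\infty$ in Lemma 4.2 with $i\le r$ shows that $\Omega_\infty$ is contravariant. Hence the dual of $R$ is unitary, and so is $R$.

For $F=V$ the construction commutes with $W$. The dual of $\Omega_\infty$ is then a positive flat form on $L^\circ$. ∎

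## 5. The signature formula

In this section $L=L(\tau)$ and $KZ(L)\ne0$.

**5.1. Lemma.** *There is a nondegenerate flat form $B$ on $L^\circ$, unique up to a real factor.*

*Proof:* If $a<1/2$, then by (2) no standard module has a nonzero vector of positive degree killed by all $y_i$. So the contravariant forms are nondegenerate. By continuity from $c=0$ they are positive definite.

For such $c$, Theorem 1.2 shows that the character $\chi$ of each $KZ(M(\tau'))$ satisfies $\chi(g^{-1})=\overline{\chi(g)}$. Monodromy is analytic in $c$, so this identity holds on the whole real vector space of parameters. By Proposition 2.1 it passes to $KZ(L)$.

Being irreducible, $KZ(L)$ is therefore isomorphic to its Hermitian dual. Schur's lemma completes the proof. ∎

Put $I(f,g)=\int_VK(f,g)\,dz$ whenever the integral converges.

**5.2. Lemma.** *For large $m$ there is a constant $\gamma$ such that $I(f,g)=\gamma\langle f,g\rangle$ for all $f\in\delta^mL$ and $g\in L$.*

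*Proof:* Suppose that one of $f,g\in L$ lies in $\delta^mL$, with $m$ large. By (9), all terms in Lemma 3.4 are continuous on $V$ and rapidly decreasing, and $K^0(f,g)$ is of class $C^1$. Integration gives $I(x_if,g)=I(f,y_ig)$. By (3) and circle invariance, different degrees are orthogonal for $I$.

The form $\langle\,,\rangle$ is nondegenerate on each $L_d$. So there is a map $T:\delta^mL\to L$ with $I(f,g)=\langle Tf,g\rangle$. It commutes with $W$ and the $x_i$. By Hermitian symmetry it also commutes with the $y_i$ on $\delta^{m+1}L$. Hence it extends to an $H$-endomorphism of $L^\circ$.

Every nonzero submodule of $L^\circ$ meets $L$, so $T(L)$ is either $0$ or $L$. By Schur's lemma $T$ is a scalar. ∎

*Proof (of Theorem 1.3):* Put $\ell=m_++m_-$, the rank of $L$. For large $m$, choose $e_1,\dots,e_\ell\in\delta^mL$ of a common degree $d_0$, independent over $\mathbb C[x]$. Let $P_d$ be the space of homogeneous polynomials of degree $d$. Then $\bigoplus_kP_de_k$ has codimension $o(\dim P_d)$ in $L_{d+d_0}$, so it suffices to count signs on this subspace.

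Let $f=\sum f_ke_k$ and $g=\sum g_le_l$, and put $\mu=d+d_0-c_\tau+n$. In polar coordinates, (3) shows that $I(f,g)$ is a positive constant, depending on $d$, times
$$\int_{|z|=1}\sum_{w,k,l}\kappa^{(d)}_w(z)B_z(we_k,e_l)\,f_k(w^{-1}z)\overline{g_l(z)},\qquad\kappa^{(d)}(z)=\frac1{\Gamma(\mu)}\int_0^\infty t^{\mu-1}\kappa(\sqrt t\,z)\,dt .$$
By Lemma 3.1 and (5), the functions $\kappa^{(d)}_wB(we_k,e_l)$ are uniformly bounded for large $d$. They tend almost everywhere to $\delta_{w,1}B(e_k,e_l)$.

For a bounded function $\varphi$ on the sphere, let $T_\varphi$ be multiplication by $\varphi$, compressed to $P_d\subset L^2$. We give the sphere total mass 1. The reproducing kernel of $P_d$ is constant on the diagonal, so
$$\operatorname{tr}T_\varphi=\dim P_d\int\varphi,\qquad\|T_\varphi\|_{HS}^2\le\dim P_d\int|\varphi|^2 .$$
Thus the operator of our form differs from the one with matrix symbol $\mathbf B=(B(e_k,e_l))$ by an operator of squared Hilbert–Schmidt norm $o(\dim P_d)$. Such a perturbation does not change the limiting eigenvalue distribution.

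For continuous circle-invariant symbols, $\|T_\varphi T_\psi-T_{\varphi\psi}\|\to0$ as $d\to\infty$, since the corresponding operator on the Hardy space is compact [Co]. Taking traces of powers, we see that the limiting distribution is the average over the sphere of the eigenvalue distribution of $\mathbf B(z)$.

Almost everywhere $\mathbf B(z)$ has signature $(m_+,m_-)$. So the limit has mass $m_\pm/\ell$ on the two open half-lines. In particular $\gamma\ne0$ in Lemma 5.2, and the theorem follows. ∎

## 6. The unitarity criterion

Now let $L$ be torsion free. In the next three lemmas we assume conditions 1) and 2) of Theorem 1.4, and fix a positive flat form $B$.

Expand a tame function as in (4) and collect like terms. The powers of $\zeta_j$ which actually occur will be called its *holomorphic exponents* along $\zeta_j=0$. The minimum of their real parts is unchanged by holomorphic changes of coordinates. It may be computed at general points of that divisor, since the coefficients are analytic in the remaining variables.

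**6.1. Lemma.** *For $f\in L$ and $g\in L^\circ$, the holomorphic exponents of $K(f,g)$ along $D_F$ have real part greater than $-r$.*

*Proof:* Since $W$ permutes the flats, it suffices to treat $K^0$. We work near a general point of $D_F$, lying over $b\in F^\circ$. In the standard coordinates of the blow-up, $D_F=\{\zeta=0\}$ and $\theta:=\sum_{i\le r}x_i\partial_i=\zeta\partial_\zeta$.

Let $L_b$ be the localization of $L$ at $b$. The operator
$$N_F=\sum_{i\le r}y_i^Fx_i=\nabla_\theta+r+\sum_{s\in W_F}c'_ss$$
preserves each $\mathfrak n^jL_b$. By Proposition 2.2 and condition 2), its action on $\mathfrak n^jL_b/\mathfrak n^{j+1}L_b$ is annihilated by a polynomial $Q_j$ whose roots are all positive.

For $f\in L_b$, $g\in L^\circ$ and $u\in W$, put
$$\psi_u(f,g)=\sum_{w\in W_F}\kappa_{wu}B(wf,g).$$
For $f\in L$ we then have $K^0(f,g)=\sum_u\psi_u(uf,g)$, summed over representatives of $W_F\backslash W$.

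Let $\phi_s=\theta\alpha_s/\alpha_s$. This equals $1$ if $s\in W_F$, and otherwise lies in the ideal generated by $\mathfrak n$ in the local ring at $b$. For $w\in W_F$ we have
$$\phi_{wsw^{-1}}=w(\phi_s),\qquad\theta\Lambda_{wu}=\sum_{i\le r}w(x_i)\,\overline{u^{-1}(x_i)} .$$
Apply (6), and in the term indexed by $w$ replace $s$ by $wsw^{-1}$. This gives
$$(\theta+r)\psi_u(f,g)=\psi_u(N_Ff,g)-\sum_{i\le r}\psi_u\big(x_if,\,u^{-1}(x_i)g\big)+\sum_{s\notin W_F}c'_s\,\psi_{s^{-1}u}(\phi_sf,g).$$

Let $\Psi_j$ be the span of all $\psi_u(f,g)$ with $f\in\mathfrak n^jL_b$. For such $f$ the last two sums lie in $\Psi_{j+1}$. Hence $Q_j(\theta+r)\Psi_j\subset\Psi_{j+1}$.

The holomorphic exponents of elements of $\Psi_j$ have real part at least $j-M$, with $M$ fixed. Indeed, $L_b$ and $L^\circ$ are finitely generated, elements of $\mathfrak n^j$ are divisible by $\zeta^j$, and the coefficients of $g$ enter antiholomorphically.

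Suppose that $\zeta^\mu$ occurs in some $\psi\in\Psi_0$, with $\operatorname{Re}\mu+r\le0$. Then $Q_j(\mu+r)\ne0$ for all $j$. Looking at the highest accompanying power of the logarithm, we see that $\zeta^\mu$ also occurs in $(Q_{j-1}\cdots Q_0)(\theta+r)\psi\in\Psi_j$. For large $j$ this is impossible. ∎

**6.2. Lemma.** *Let $f\in L$, $g\in L^\circ$ and $\chi\in C_c^\infty(V)$. The integral $\int\chi|\delta|^{2\sigma}K(f,g)\,dz$ continues holomorphically from large $\operatorname{Re}\sigma$ to a half-plane $\operatorname{Re}\sigma>-\varepsilon$, with $\varepsilon>0$. If $g\in L$, it converges absolutely in such a half-plane.*

*Proof:* Pull back to $X$ and use a partition of unity. The integral becomes a finite sum of integrals of
$$\varphi_\sigma\prod_j\zeta_j^{\mu_j+m_j\sigma}\,\bar\zeta_j^{\,\mu'_j+m_j\sigma}(\log|\zeta_j|^2)^{k_j}.$$
Here $m_j>0$, and $\varphi_\sigma$ is smooth, compactly supported and entire in $\sigma$. The Jacobian contributes $|\zeta_j|^{2r-2}$, so by Lemma 6.1 we may take $\operatorname{Re}\mu_j>-1$.

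Integrate by parts repeatedly with respect to $\partial/\partial\zeta_j$, raising the power of $\zeta_j$ until the integral converges absolutely for $\operatorname{Re}\sigma>-1$. The only denominators that appear are powers of $\mu_j+m_j\sigma+l$ with $l\ge1$. These do not vanish for $\operatorname{Re}\sigma>-\varepsilon$.

If $g\in L$, then $K(f,g)=\overline{K(g,f)}$ allows us to take $\operatorname{Re}\mu'_j>-1$ as well. This gives absolute convergence. ∎

**6.3. Lemma.** *For $f,g\in L$, the function $K(f,g)$ is integrable on $V$.*

*Proof:* By Cauchy–Schwarz it suffices to treat $G=K(f,f)$ with $f$ homogeneous. It is locally integrable by Lemma 6.2.

Let $1\le|z|\le2$ and $t\ge1$. By (3) and (5), $G(\sqrt t\,z)\le t^{M'}G(z)$ for some $M'\ge0$. By (9), $G(\sqrt t\,z)\le Ae^{-t/2}|\delta(z)|^{-M}$. A weighted geometric mean of these two bounds gives
$$G(\sqrt t\,z)\le A\,t^{M'}e^{-\varepsilon t/2}\,(1+G(z))\,|\delta(z)|^{-\varepsilon M}.$$
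For small $\varepsilon$, Lemma 6.2 shows that the right side is integrable over $1\le|z|\le2$. Multiply by the Jacobian $t^n$ and sum over $t=4^j$. ∎

*Proof (of Theorem 1.4):* Suppose that $L$ is unitary. Theorem 1.2 gives condition 1) and shows that $R=\operatorname{Res}_FL$ is unitary. Multiplication by $x_1$ is injective on $L$. By flatness of completion it is injective on $\hat L_b$, and hence on $R$. So $\langle N_Fv,v\rangle=\sum_{i\le r}\|x_iv\|^2>0$ for $0\ne v\in R$, which is condition 2).

Conversely, assume 1) and 2). By Lemma 6.3, $I$ is a $W$-invariant scalar product on $L$. We must show that it is contravariant.

Let $p=(p_1,\dots,p_n)$ be basic invariants of $W$, so that $p:V\to\mathbb C^n$ is proper. Let $\varphi\in C_c^\infty(\mathbb C^n)$. Multiply the identity of Lemma 3.4 by $\varphi(p)|\delta|^{2\sigma}$, with $\operatorname{Re}\sigma$ large, and integrate. The terms $h_s$ cancel, because the multiplier is $W$-invariant. Now integrate by parts, and absorb antiholomorphic factors into the second argument of $K^0$. After averaging over $W$ we get
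$$\begin{aligned}\int\varphi(p)|\delta|^{2\sigma}\big[K(x_if,g)-K(f,y_ig)\big]={}&\sum_j\int(\bar\partial_j\varphi)(p)\,|\delta|^{2\sigma}K\big(f,(\partial_ip_j)g\big)\\&+\sigma\int\varphi(p)|\delta|^{2\sigma}K\Big(f,\frac{\partial_i\delta}\delta\,g\Big).\end{aligned}$$

Continue this identity to $\sigma=0$. By Lemma 6.2 the last integral has no pole there, so the last term disappears, and the other integrals converge absolutely.

Finally take $\varphi=1$ near $0$, replace $\varphi(p)$ by $\varphi(p/T)$, and let $T\to\infty$. By Lemma 6.3 the right side is $O(1/T)$. Hence $I(x_if,g)=I(f,y_ig)$. So $L$ is unitary, and by uniqueness its contravariant form is a multiple of $I$. ∎

*Proof (of Theorem 1.1 and Corollary 1.5):* The matrix is positive definite by Lemma 3.2. Take $L=\mathbb C[x]$, the standard module of the trivial representation. The sum of the $c_s$ over the reflections with a given mirror is real, so
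$$B(f,g)=f\bar g\prod_s|\alpha_s|^{-2\operatorname{Re}c_s}$$
is a positive flat form. Thus condition 1) always holds, and Theorem 1.4 together with (8) gives the integral formula.

Let $f=\sum f_d$ be entire, with $f_d$ homogeneous of degree $d$. Parseval's identity on the circles $e^{i\vartheta}z$ gives $I(f,f)=\sum_dI(f_d,f_d)$, finite or infinite. Conversely, if $\sum\|f_d\|^2<\infty$, then Lemma 4.1 with $F=V$ shows that $\sum f_d$ converges locally uniformly on $V^\circ$. By the maximum principle it does so on $V$. This identifies the completion.

For the corollary, the formula for $N_F$ in the proof of Lemma 6.1 shows that it acts on $\mathfrak n^jL_b/\mathfrak n^{j+1}L_b$ by
$$j+r+\sum_{s\in W_F}c_s(\lambda_ss-1).$$
By Proposition 2.2, the eigenvalues of these self-adjoint operators, for $j\ge0$, are exactly the eigenvalues of $N_F$ on $\operatorname{Res}_FL$. So their positivity is condition 2). ∎
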